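\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=30mm]{geometry}
\title{Uniqueness and frustration in Landau--de Gennes theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}

\begin{document}
\maketitle

\begin{abstract}
We study global minimizers of the one-constant Landau--de Gennes energy, with its cubic term and all five components, in an arbitrary domain and for an arbitrary elastic constant. Suppose that the reduced temperature satisfies $\theta\leq -5/4$ and that the boundary director makes an angle at most $\pi/4$ with a fixed axis. We prove that the minimizer is unique, except possibly when the anchoring consists of exactly two orthogonal directions. In that case there is either one minimizer, of eigenvalue exchange type, or exactly two, of bent director type. Neither the angle $\pi/4$ nor the temperature $-5/4$ can be increased. For angles below $\pi/4$ the minimizer has no defect and satisfies a global stability estimate that is uniform in the domain and the elastic constant. For angles up to $33^\circ$, uniqueness and stability hold at every temperature up to the nematic--isotropic transition.
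\end{abstract}

\section{Introduction}\label{s_intro}

Landau--de Gennes theory represents the local state of a nematic liquid crystal by a traceless symmetric $3\times3$ matrix $Q$. The bulk energy favours uniaxial tensors, which are determined by a single direction, the director. When the walls of a sample impose different directors, the material can connect them in two ways. It can turn its eigenframe and stay nearly uniaxial, or it can keep its eigenframe and pass through biaxial states.

The basic example is a cell bounded by two parallel plates that impose orthogonal directors. The computations of \cite{pgk,bgrv} show that a thin cell has a single equilibrium, with constant eigenframe, called the \textit{eigenvalue exchange} (EE) configuration. A thick cell has two minimizers, the \textit{bent director} (BD) configurations, which turn in opposite senses. Bisi, Gartland, Rosso and Virga \cite{bgrv} also observed that the right angle is exceptional: for any other angle, the absolute minimizer follows one branch for all widths.

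The dimensionless problem involves a reduced temperature $\theta<1$ and a parameter $\lambda>0$ that measures the size of the sample. The nematic--isotropic transition takes place at $\theta=8/9$, and the isotropic phase is unstable for $\theta<0$. Lamy \cite{lamy} proved that equilibria are unique for small $\lambda$, in any domain. For the cell, within a three-component one-dimensional ansatz and for $\theta$ near $-8$, he proved that a pitchfork bifurcation occurs on the EE branch. Related results for square wells are in \cite{cms,chmw}. These works leave open a basic question: once $\lambda$ is not small, which boundary conditions can produce more than one ground state?

For related energies there are classical answers. Harmonic maps with values in a small enough geodesic ball are determined by their boundary values, by a theorem of J\"ager and Kaul \cite{jk}. Sandier and Shafrir \cite{ss} described exactly when uniqueness fails for minimizing maps into a closed hemisphere. Ignat, Nguyen, Slastikov and Zarnescu \cite{insz_gl} obtained the corresponding theorem for Ginzburg--Landau energies, for all $\lambda$, when the potential is a convex function of $|u|^2$. That structure is present in Landau--de Gennes theory only if the cubic term is dropped, as in \cite{drsz}. The obstruction is pointed out in \cite{insz_mult}, where the minimizers in a disk are identified for large $\lambda$ by a perturbative method. With the cubic term and for all $\lambda$, uniqueness of signed radial defect profiles is proved in \cite{insz_half} for $\theta\leq-8$, with a remark extending it to $\theta\leq -56/25$. We know of no earlier result of J\"ager--Kaul type for the full energy. Our main result is the following.

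\vskip .3cm
\noindent\textbf{Theorem.} \textit{Let $\theta\leq-5/4$, and assume that the boundary director stays within an angle $\alpha\leq\pi/4$ of a fixed axis. In every domain and for every $\lambda$, the minimizer is unique, unless the boundary director takes exactly two values and these are orthogonal. In that case there is one EE minimizer or exactly two BD minimizers; the former holds for small $\lambda$ and the latter for large $\lambda$.}

\textit{For each $\theta\in(-5/4,1)$, on the contrary, uniqueness fails for some domain, some $\lambda$ and some boundary condition with $\alpha<\pi/4$.}
\vskip .3cm

Thus, in this range, the orthogonal anchoring of the frustrated cell is the only source of multiplicity, whatever the geometry. For $\alpha<\pi/4$ we show in addition that the minimizer $Q_\lambda$ has no defect, and that
\[
E_\lambda(P)-E_\lambda(Q_\lambda)\geq\frac{\cos2\alpha}{2\lambda^2}\int|\nabla(P-Q_\lambda)|^2
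\]
for every competitor $P$. For $-5/4<\theta\leq8/9$ we obtain the same conclusions, with a smaller constant, below an explicit angle $\alpha_0(\theta)$. This angle exceeds $43^\circ$ for $\theta\leq0$ and $33^\circ$ throughout. At $\theta=8/9$ it cannot be replaced by $35.3^\circ$. For the cell, we deduce that minimizers satisfy the ansatz of \cite{pgk,bgrv,lamy}, that they form a single nondegenerate branch when the angle is not right, and that the solutions bifurcating in \cite{lamy} are global minimizers.

The boundary condition may be imposed on all of the boundary or on part of it. Our counterexamples for $-5/4<\theta\leq8/9$ leave part of it free, and we do not know whether $-5/4$ is also optimal among fully anchored samples. We do not determine the optimal angle at those temperatures. Nor do we claim that the passage from EE to BD happens at a single value of $\lambda$ in every geometry.

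The scheme of the proof comes from \cite{insz_gl}: one bounds the energy difference from below by a scalar Schr\"odinger form, and shows that this form is nonnegative by exhibiting a positive supersolution. In \cite{insz_gl} the supersolution is a component of the solution. Here we use a concave function of the tensor,
\[
\Phi(Q)=6\,e\cdot Qe-\max\Big\{-3\ell_3(Q),\ \sqrt{|Q|^2+5/6}\Big\},
\]
where $e$ is the axis and $\ell_3$ the smallest eigenvalue. The main work is to compute the best quadratic lower bound on the Taylor remainder of the bulk energy, and to check that $\Phi$ is a supersolution for a potential below that bound. The number $-5/4$ has a physical meaning. It is the temperature at which the oblate critical point of the bulk energy crosses the tricritical point of a nematic in a disorienting field, a point known since the work of Fan and Stephen \cite{fs}.

Section~\ref{s_mod} sets up the model. Section~\ref{s_uniq} treats angles below the threshold, and Section~\ref{s_lim} the limiting angle $\pi/4$ and the cell. The counterexamples are built in Section~\ref{s_high}. Appendix~\ref{a_gen} contains general facts on elliptic systems, and Appendix~\ref{a_rem} the computation of the Taylor remainder.

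\section{Model}\label{s_mod}

Let $\cS$ be the space of traceless symmetric $3\times3$ matrices, with scalar product $P\cdot Q=\tr(PQ)$. The sample is a bounded connected Lipschitz open set $\Omega\subset\mathbb R^N$, $N\geq1$. With the normalization of \cite{bgrv,lamy}, its energy is
\begin{equation}\label{E}
E_\lambda(Q)=\int_\Omega\Big(\frac1{2\lambda^2}|\nabla Q|^2+f(Q)\Big)dx,\qquad
f(Q)=\frac\theta6|Q|^2-\frac23\tr Q^3+\frac18|Q|^4 .
\end{equation}
Any potential $\frac A2|Q|^2-\frac B3\tr Q^3+\frac C4|Q|^4$ with $B,C>0$ takes this form after scaling, with $\theta=24AC/B^2$. The gradient of $f$ in $\cS$ is
\[
Df(Q)=\Big(\frac\theta3+\frac{|Q|^2}2\Big)Q-2\Big(Q^2-\frac{|Q|^2}3I\Big),
\]
and $D^2f\geq-\Lambda$ for some $\Lambda=\Lambda(\theta)>0$. For $\theta<1$ and $n\in\mathbb S^2$, set
\[
U(n)=s_+\Big(n\otimes n-\frac13I\Big),\qquad s_+=1+\sqrt{1-\theta}.
\]
The tensors $U(n)$ are local minimizers of $f$. The global minimizers of $f$ are the $U(n)$ if $\theta<8/9$, the $U(n)$ and $0$ if $\theta=8/9$, and $0$ alone if $\theta>8/9$; see \cite{maj}.

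Anchoring is imposed on a set $\Gamma\subset\partial\Omega$ of positive surface measure. The datum is $Q_b=U(n_b)$, and we assume that it is the trace on $\Gamma$ of an $H^1$ map. Let $\cH$ be the set of $Q\in H^1(\Omega;\cS)$ equal to $Q_b$ on $\Gamma$. We write $H^1_\Gamma$ for scalar or vector $H^1$ maps that vanish on $\Gamma$. Given $e\in\mathbb S^2$ and an angle $\alpha$, our hypothesis on the anchoring is
\begin{equation}\label{cap}\tag{$A_\alpha$}
|n_b\cdot e|\geq\cos\alpha\quad\text{a.e. on }\Gamma .
\end{equation}

An \textit{equilibrium} is a bounded $Q\in\cH$ such that
\begin{equation}\label{EL}
\int_\Omega\nabla Q\cdot\nabla H+\lambda^2Df(Q)\cdot H=0\qquad\forall H\in H^1_\Gamma .
\end{equation}
Equilibria are smooth in $\Omega$. The inequality $\sqrt6\tr Q^3\leq|Q|^3$ gives
\begin{equation}\label{radial}
Df(Q)\cdot Q\geq\tfrac13|Q|^2(\theta-2S+S^2),\qquad S=\sqrt{3/2}\,|Q| .
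\end{equation}
So $f$ increases strictly along rays outside the ball $\cB=\{|Q|^2\leq\frac23s_+^2\}$. By the direct method and projection onto $\cB$, minimizers of $E_\lambda$ in $\cH$ exist, take values in $\cB$ and are equilibria. If $\lambda_j\to\lambda>0$, minimizers of $E_{\lambda_j}$ converge in $H^1$, along a subsequence, to a minimizer of $E_\lambda$.

At an equilibrium $Q$, for every $H\in H^1_\Gamma$,
\begin{equation}\label{diff}
E_\lambda(Q+H)-E_\lambda(Q)=\int_\Omega\frac1{2\lambda^2}|\nabla H|^2+R(Q,H),
\end{equation}
where $R(Q,H)=f(Q+H)-f(Q)-Df(Q)\cdot H$.

We describe the eigenvalues $\ell_1\geq\ell_2\geq\ell_3$ of $Q$ by the two numbers
\[
s=-3\ell_3,\qquad r=\ell_1-\ell_2 .
\]
Then $\ell_{1,2}=s/6\pm r/2$, $0\leq r\leq s$ and $|Q|^2=s^2/6+r^2/2$. The function $s$ is convex on $\cS$. At $U(n)$ we have $r=s=s_+$. Set
\begin{equation}\label{m}
m=\frac\theta3+\frac{|Q|^2}2-\frac{2s}3=\frac{\theta-2s+s^2}3-\frac{s^2-r^2}4 .
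\end{equation}
If $\nu$ is a unit eigenvector for $\ell_3$, comparing eigenvalues gives
\begin{equation}\label{Df}
Df(Q)=mQ+\frac{s^2-r^2}6\,(I-3\nu\otimes\nu).
\end{equation}
If $n$ is a unit eigenvector for $\ell_1$ and $\cos\vartheta=|n\cdot e|$, then $e\cdot Qe\leq\ell_1\cos^2\vartheta+\ell_2\sin^2\vartheta$. This reads
\begin{equation}\label{angle}
6\,e\cdot Qe-s\leq3r\cos2\vartheta,\qquad\text{with equality if }Q=U(n).
\end{equation}

\section{Uniqueness below the limiting angle}\label{s_uniq}

Define $\alpha_0=\alpha_0(\theta)\in(0,\pi/4]$ by
\[
\alpha_0=\frac\pi4\quad\text{if }\theta\leq-\frac54,\qquad
\cos2\alpha_0=\frac{2(4-s_+)}{(34-27\theta)\,s_+}\quad\text{if }-\frac54<\theta\leq\frac89 .
\]
The last expression increases with $\theta$. It equals $1/17$ at $\theta=0$ and $2/5$ at $\theta=8/9$, which gives $\alpha_0\approx43.3^\circ$ and $33.2^\circ$.

\begin{thm}\label{t_uniq}
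Let $\theta\leq8/9$, and assume \eqref{cap} with $0\leq\alpha<\alpha_0$. For every $\lambda>0$, $E_\lambda$ has a unique minimizer $Q_\lambda$ in $\cH$, and
\begin{equation}\label{coerc}
E_\lambda(P)-E_\lambda(Q_\lambda)\geq\frac{\cos2\alpha-\cos2\alpha_0}{2\lambda^2}\int_\Omega|\nabla(P-Q_\lambda)|^2\qquad\forall P\in\cH .
\end{equation}
At every point of $\Omega$, the eigenvalues of $Q_\lambda$ satisfy $\ell_1-\ell_2\geq s_+\cos2\alpha$, and its leading unit eigenvector satisfies $|n\cdot e|\geq\cos\alpha$.
\end{thm}

In particular $Q_\lambda$ depends continuously on $\lambda$, has a positive definite second variation, and inherits every symmetry of the problem. Its director is smooth and orientable.

The theorem rests on the following finite-dimensional statement. We write $\partial\Phi$ for the superdifferential of a concave function $\Phi$.

\begin{prop}\label{p_cal}
Let $\theta\leq8/9$. There are a compact convex neighbourhood $\cC$ of $0$ containing all the $U(n)$, a concave function $\Phi:\cS\to\mathbb R$ and a continuous function $\mu:\cS\to\mathbb R$ such that:
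\begin{itemize}
\item[(i)] $2R(Q,H)\geq\mu(Q)|H|^2$ for all $Q,H\in\cS$;
\item[(ii)] $Z\cdot Df(Q)\leq\mu(Q)\Phi(Q)$ for all $Q\in\cC$ and $Z\in\partial\Phi(Q)$;
\item[(iii)] $\mu\leq0$ on $\cC$, and $W\cdot Df(Q)\geq0$ for every outer normal $W$ to $\cC$ at $Q$;
\item[(iv)] on $\cC$ we have $r\leq s_+$ and $\Phi\leq3r\cos2\vartheta-3s_+\cos2\alpha_0$, with equality at the tensors $U(n)$.
\end{itemize}
\end{prop}

\subsection{The proof of Theorem~\ref{t_uniq}}\label{ss_uniq}

Let $K=\cC\cap\{\Phi\geq0\}$. Since $\Phi(U(e))>0$, the interior of $\cC$ meets $\{\Phi>0\}$. An outer normal to $K$ at $Q$ is therefore the sum of an outer normal to $\cC$ and, if $\Phi(Q)=0$, a nonnegative multiple of some $-Z$ with $Z\in\partial\Phi(Q)$ \cite[\S23]{rock}. By (ii) and (iii), its scalar product with $Df(Q)$ is nonnegative.

By (iv), the datum takes values in $K$ and
\[
\Phi(Q_b)\geq\kappa:=3s_+(\cos2\alpha-\cos2\alpha_0)>0 .
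\]
Lemma~\ref{l_inv} provides an equilibrium $Q$ with values in $K$. Put $u=\Phi(Q)$ and $V=-\lambda^2\mu(Q)$. Then $0\leq u\leq3s_+$ and $V\geq0$. By (ii) and Lemma~\ref{l_conc}, $u$ is a supersolution of $-\Delta-V$. Lemma~\ref{l_hardy}(b) now gives $u\geq\kappa$ in $\Omega$ and
\begin{equation}\label{hardy}
\int_\Omega|\nabla\varphi|^2+\lambda^2\mu(Q)\varphi^2\geq\frac\kappa{3s_+}\int_\Omega|\nabla\varphi|^2\qquad\forall\varphi\in H^1_\Gamma .
\end{equation}
We apply this to the components of $H=P-Q$ and use \eqref{diff} and (i). This proves \eqref{coerc}, so $Q$ is the unique minimizer.

Finally, $u\geq\kappa$ and (iv) give $r\cos2\vartheta\geq s_+\cos2\alpha>0$. Since $r\leq s_+$, it follows that $r\geq s_+\cos2\alpha$ and $\vartheta\leq\alpha$.\qed

\subsection{The proof of Proposition~\ref{p_cal}}\label{ss_cal}

Let $\psi(Q)=\sqrt{|Q|^2+5/6}$, a smooth convex function. The next lemma is proved in Appendix~\ref{a_rem}. Part (c) will be used in Section~\ref{s_high}.

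\begin{lem}\label{l_rem}
For every $\theta$ and every $Q\in\cS$, the following hold.
\begin{itemize}
\item[(a)] $2R(Q,H)\geq\big(m-\frac23(\psi-s)_+\big)|H|^2$ for all $H$. If equality holds with $H\neq0$, then there is an orthonormal pair $n_1,n_2$ such that
\[
X:=\frac H{|H|}=\frac{n_1\otimes n_2+n_2\otimes n_1}{\sqrt2},\qquad|H|=-2\,Q\cdot X,
\]
and $n_1\times n_2$ is an eigenvector of $Q$ for $\ell_3$.
\item[(b)] $2R(Q,H)\geq\big(m-\frac29(\frac43-s)_+\big)|H|^2$ for all $H$.
\item[(c)] If $r=0$ and $s<1$, then $2R(Q,H)<m|H|^2$ for some $H$.
\end{itemize}
\end{lem}

In both cases below, $\Phi$ is the minimum of a compact family of smooth concave functions, because $-s=\min_{|\nu|=1}3\,\nu\cdot Q\nu$. So $\partial\Phi(Q)$ is the convex hull of the gradients of those functions that attain the minimum at $Q$, and it is enough to check (ii) for these gradients. We will use two consequences of \eqref{Df}, valid for any unit eigenvector $\nu$ associated with $\ell_3$:
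\begin{equation}\label{two}
6\,e\cdot Df(Q)e\leq6m\,e\cdot Qe+s^2-r^2,\qquad
3\,\nu\cdot Df(Q)\nu=-ms-(s^2-r^2).
\end{equation}

\paragraph{The case $\theta\leq-5/4$.} We take
\begin{equation}\label{choice}
\cC=\cB,\qquad\Phi=6\,e\cdot Qe-\max(s,\psi),\qquad\mu=m-\tfrac23(\psi-s)_+ .
\end{equation}
Property (i) is Lemma~\ref{l_rem}(a).

The second half of (iii) follows from \eqref{radial}. For the first half, let $Q\in\cB$. If $s\geq s_+$, the first formula in \eqref{m} gives $m\leq\frac13(\theta+s_+^2-2s_+)=0$. If $s\leq s_+$, the second formula gives $m\leq\frac13(\theta-2s+s^2)\leq0$.

On $\cB$ we have $\frac23r^2\leq|Q|^2\leq\frac23s_+^2$, so $r\leq s_+$. Moreover $s_+\geq5/2$, so that
\begin{equation}\label{psiU}
\psi(U(n))=\big(\tfrac23s_+^2+\tfrac56\big)^{1/2}<s_+ .
\end{equation}
Thus (iv) follows from \eqref{angle}.

We prove (ii) in a stronger form, needed in Section~\ref{s_lim}:
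\begin{equation}\label{strong}
Z\cdot Df(Q)\leq\min\big(\mu(Q)\Phi(Q),\,m(Q)\Phi(Q)\big)\qquad\forall Q\in\cS,\ Z\in\partial\Phi(Q).
\end{equation}
Adding the two relations in \eqref{two} shows that the concave function $\Phi_0=6\,e\cdot Qe-s$ satisfies
\begin{equation}\label{Phi0}
Z\cdot Df(Q)\leq m(Q)\Phi_0(Q)\qquad\forall Q\in\cS,\ Z\in\partial\Phi_0(Q).
\end{equation}
Where $s\geq\psi$ we have $\mu=m$ and $\Phi=\Phi_0$, so \eqref{strong} holds for these gradients.

It remains to consider the gradient $Z$ of $6\,e\cdot Qe-\psi$ at a point where $\delta:=\psi-s\geq0$. We have $D\psi=Q/\psi$ and, by \eqref{Df},
\[
Q\cdot Df(Q)=m\big(\psi^2-\tfrac56\big)+\tfrac16s(s^2-r^2).
\]
Together with \eqref{two}, this gives
\begin{equation}\label{J}
Z\cdot Df(Q)\leq m\Phi-\frac J{6\psi},\qquad J:=-5m-(s^2-r^2)(6\psi-s).
\end{equation}
Since $\theta\leq-5/4$ and $6\psi^2=5+s^2+3r^2$,
\[
m\leq\tfrac12\psi^2-\tfrac56-\tfrac23s,\qquad s^2-r^2=\tfrac13(4s^2+5-6\psi^2).
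\]
Substituting $s=\psi-\delta$ and expanding, we find
\[
J\geq\tfrac56(\psi-1)^2(4\psi+5)+\delta\,T\geq\delta\,T,\qquad
T:=14\psi^2-5-4\psi\delta-\tfrac43\delta^2 .
\]
As $\delta\leq\psi$ and $\psi^2\geq5/6$, we have $T\geq\frac{26}3\psi^2-5>0$. Hence $Z\cdot Df(Q)\leq m\Phi$.

Next, $\Phi\leq3r-\delta$ by \eqref{angle}, and therefore
\[
T-4\psi\Phi\geq14\psi^2-5-12\psi r-\tfrac43\delta^2=8\psi^2+s^2+3r^2-12\psi r-\tfrac43\delta^2 .
\]
The right-hand side decreases in $r$ on $[0,2\psi]$, and $r\leq s\leq\psi$. So it is at least
\[
8\psi^2+4s^2-12\psi s-\tfrac43\delta^2=4\delta(\psi+\delta)-\tfrac43\delta^2\geq0 .
\]
Thus $J\geq4\psi\delta\Phi$, and \eqref{J} gives $Z\cdot Df(Q)\leq(m-\frac23\delta)\Phi=\mu\Phi$. This proves \eqref{strong}.

\paragraph{The case $-5/4<\theta\leq8/9$.} Now $4/3\leq s_+<5/2$. Let $\gamma=6/(34-27\theta)\in(0,3/5]$, and take
\[
\cC=\{s\leq s_+\},\qquad\Phi=6\,e\cdot Qe-(1-\gamma)s-4\gamma,\qquad\mu=m-\tfrac29\big(\tfrac43-s\big)_+ .
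\]
Property (i) is Lemma~\ref{l_rem}(b). Since $\Phi=\Phi_0-\gamma(4-s)$ and $\gamma(4-s_+)=3s_+\cos2\alpha_0$, property (iv) follows from \eqref{angle}.

Write $p(s)=\theta-2s+s^2$, so that $m\leq p(s)/3$. On $[4/3,s_+]$ we have $p\leq0$, hence $\mu\leq0$. For $s<4/3$, the bound $\theta\leq8/9$ gives $\mu\leq\frac s3(s-\frac43)\leq0$. The outer normals to $\cC$ are generated by the matrices $I-3\nu\otimes\nu$, with $\nu$ a unit eigenvector for $\ell_3$. When $s=s_+$, \eqref{m} and \eqref{two} give
\[
(I-3\nu\otimes\nu)\cdot Df(Q)=ms+s^2-r^2=(s^2-r^2)(1-s_+/4)\geq0 .
\]
(This is a form of the eigenvalue preservation property studied in \cite{wxz}.) So (iii) holds.

For (ii), \eqref{two} and \eqref{m} yield
\[
Z\cdot Df(Q)\leq m\Phi+\gamma(4m+s^2-r^2)=\mu\Phi+\tfrac29\Big[6\gamma p(s)+\big(\tfrac43-s\big)_+\Phi\Big].
\]
The bracket is nonpositive for $4/3\leq s\leq s_+$. For $s<4/3$ we use $\Phi\leq3s-\gamma(4-s)$. With $y=s(4-3s)\leq4/3$, the bracket is then at most
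\[
\big(1-\tfrac53\gamma\big)y-\gamma\big(\tfrac{16}3-6\theta\big)\leq\tfrac43-\tfrac29\gamma(34-27\theta)=0 .
\]
The proof of Proposition~\ref{p_cal} is complete.\qed

\section{The limiting angle $\alpha=\pi/4$}\label{s_lim}

In this section $\theta\leq-5/4$, and $\Phi,\mu$ are given by \eqref{choice}. We call the anchoring \textit{frustrated} if there is an orthonormal pair $n_1,n_2$ such that $Q_b$ takes only the values $U(n_1)$ and $U(n_2)$, each on a set of positive measure. A frustrated anchoring satisfies $(A_{\pi/4})$ with $e=(n_1+n_2)/\sqrt2$.

\begin{thm}\label{t_lim}
Assume $\theta\leq-5/4$ and $(A_{\pi/4})$.
\begin{itemize}
\item[(i)] If the anchoring is not frustrated, $E_\lambda$ has a unique minimizer for every $\lambda>0$.
\item[(ii)] If it is frustrated, the minimizers are $Q_\lambda^+$ and $Q_\lambda^-=\Sigma Q_\lambda^+\Sigma$, where $\Sigma=I-2n_1\otimes n_1$ and $\lambda\mapsto Q^+_\lambda$ is continuous from $(0,\infty)$ to $\cH$. The vector $n_1\times n_2$ is everywhere an eigenvector of $Q^\pm_\lambda$. For each $\lambda$, one of the following holds:
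\begin{itemize}
\item[\upshape(EE)] $Q_\lambda^+=Q_\lambda^-$, and this tensor is diagonal in the basis $(n_1,n_2,n_1\times n_2)$;
\item[\upshape(BD)] $\pm\,n_1\cdot Q_\lambda^\pm n_2>0$ everywhere in $\Omega$.
\end{itemize}
The first case holds for small $\lambda$, and the second for large $\lambda$.
\item[(iii)] An equilibrium for which $2\,e\cdot Qe+\ell_3(Q)$ is nonnegative and not identically zero is a minimizer.
\end{itemize}
\end{thm}

Part (ii) shows that Theorem~\ref{t_uniq} fails at $\alpha=\pi/4$. It also shows that the minimizer never jumps as $\lambda$ varies.

\subsection{The proof of Theorem~\ref{t_lim}}

\textit{Step 1: a minimizer with a nonnegative form.} The data $(1-\varepsilon)Q_b+\varepsilon U(e)$ take values in $K$, and $\Phi\geq3s_+\varepsilon$ on them. These are the only properties of the datum used in Subsection~\ref{ss_uniq}. So for these data there are $K$-valued solutions $Q^\varepsilon$ of \eqref{EL} that satisfy \eqref{hardy} with $\kappa=3s_+\varepsilon$. They are bounded in $H^1$, since $Df$ is bounded on $K$. Along a sequence $\varepsilon\to0$ they converge, weakly and almost everywhere, to an equilibrium $Q\in\cH$ with
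\begin{equation}\label{form}
\int_\Omega|\nabla\varphi|^2+\lambda^2\mu(Q)\varphi^2\geq0\qquad\forall\varphi\in H^1_\Gamma .
\end{equation}
By \eqref{diff} and Lemma~\ref{l_rem}(a), any equilibrium satisfying \eqref{form} is a minimizer.

\textit{Step 2: the other minimizers.} Suppose that $Q+H$ is a minimizer, with $H\not\equiv0$. Then each component of $H$ gives equality in \eqref{form}, and equality holds in Lemma~\ref{l_rem}(a) at every point. By Lemma~\ref{l_hardy}(c), $H=\varphi X$ with $\varphi>0$ in $\Omega$ and $X$ a constant unit tensor. So there is a fixed orthonormal pair $n_1,n_2$ such that, with $\nu=n_1\times n_2$,
\[
X=\frac{n_1\otimes n_2+n_2\otimes n_1}{\sqrt2},\qquad Q\nu=\ell_3(Q)\nu,\qquad\varphi=-2\sqrt2\;n_1\cdot Qn_2 .
\]
Taking traces on $\Gamma$ gives $n_b\cdot\nu=0$ and $(n_b\cdot n_1)(n_b\cdot n_2)=0$. Thus $Q_b\in\{U(n_1),U(n_2)\}$ almost everywhere. Both values occur, since Theorem~\ref{t_uniq} gives uniqueness for constant data. Hence the anchoring is frustrated, which proves (i).

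The datum determines $n_1,n_2$ up to order and signs, so it determines $X$ up to sign. Consequently
\[
Q+H=Q-2(Q\cdot X)X=\Sigma Q\Sigma
\]
is the only other minimizer, and we are in case (BD). If instead the anchoring is frustrated and the minimizer is unique, it is invariant under conjugation by both reflections $I-2n_i\otimes n_i$. This is case (EE).

\textit{Step 3: dependence on $\lambda$.} In either case, $Q_\lambda^+$ is the only minimizer with $n_1\cdot Qn_2\geq0$. Its continuity follows from the compactness of minimizers. For small $\lambda$, the bound $D^2f\geq-\Lambda$ and Poincar\'e's inequality make $E_\lambda$ strictly convex, so (EE) holds.

Let $\chi\in H^1(\Omega)$ have trace $(n_b\cdot n_2)^2=\frac13+n_2\cdot Q_bn_2/s_+$ on $\Gamma$. The map $U(\cos\frac{\pi\chi}2\,n_1+\sin\frac{\pi\chi}2\,n_2)$ belongs to $\cH$. Comparison with it gives
\[
\int_\Omega|\nabla Q^+_\lambda|^2+2\lambda^2\big(f(Q^+_\lambda)-\min f\big)\leq C .
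\]
If (EE) held along a sequence $\lambda\to\infty$, a weak limit would be an element of $\cH$ with values in $\{U(n_1),U(n_2),U(\nu)\}$. An $H^1$ map with finitely many values on a connected set is constant, and this contradicts the boundary condition. So (ii) is proved.

\textit{Step 4: proof of (iii).} Let $Q$ be such an equilibrium. Put $u_0=\Phi_0(Q)=3(2\,e\cdot Qe+\ell_3)$, $u=\Phi(Q)$ and $V_0=-\lambda^2m(Q)$. By \eqref{Phi0}, \eqref{strong} and Lemma~\ref{l_conc}, both $u_0$ and $u$ are supersolutions of $-\Delta-V_0$. The strong maximum principle gives $u_0>0$. By Lemma~\ref{l_hardy}(a), the form $\int|\nabla\varphi|^2-V_0\varphi^2$ is nonnegative on $H^1_\Gamma$.

Since $u\geq0$ on $\Gamma$, we may use $u_-=\max(-u,0)$ as a test function, and we find that the form vanishes at $u_-$. By Lemma~\ref{l_hardy}(c) and the strong maximum principle, one of $u<0$, $u\equiv0$, $u>0$ holds throughout $\Omega$. In the first two cases $u<u_0$, that is, $\psi(Q)>s(Q)$ in $\Omega$. Taking traces contradicts \eqref{psiU}. Hence $u>0$. By \eqref{strong}, $u$ is also a supersolution of $-\Delta+\lambda^2\mu(Q)$. Lemma~\ref{l_hardy}(a) gives \eqref{form}, and $Q$ is a minimizer.\qed

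\subsection{The nematic cell}

Let $\Omega=(-1,1)\times\omega$, with $\omega$ a bounded Lipschitz domain of the $(y,z)$ plane. Let $\Gamma=\{\pm1\}\times\omega$, with constant directors $n_\pm$ on the two plates. The cell of \cite{lamy} has $n_-=e_z$ and $n_+=e_y$, and is studied there under the ansatz
\begin{equation}\label{ansatz}
Q=\begin{pmatrix}-2q_1&0&0\\0&q_1-q_2&q_3\\0&q_3&q_1+q_2\end{pmatrix},\qquad q_j=q_j(x).
\end{equation}

\begin{cor}\label{c_cell}
Let $\theta\leq-5/4$ and $\lambda>0$. Every minimizer in the cell depends only on $x$.
\begin{itemize}
\item[(i)] If $n_-\cdot n_+\neq0$, the minimizer is unique and has a positive definite second variation. Every vector orthogonal to $n_-$ and $n_+$ is one of its eigenvectors.
\item[(ii)] If $n_-=e_z$ and $n_+=e_y$, every minimizer has the form \eqref{ansatz}. An equilibrium of this form with $q_1\geq0$ and $q_3>0$ in $(-1,1)$ is the minimizer $Q_\lambda^+$.
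\end{itemize}
\end{cor}

\begin{proof}
On almost every segment $(-1,1)\times\{(y,z)\}$, the energy of a competitor is at least the one-dimensional minimum. So $\partial_yQ=\partial_zQ=0$ for a minimizer. Part (i) follows from Theorem~\ref{t_uniq}, with $e$ bisecting the acute angle between the two directors, and from invariance under reflection in a plane containing $n_\pm$. The first claim of (ii) follows from Theorem~\ref{t_lim}(ii).

For the last claim, let $\rho=(q_2^2+q_3^2)^{1/2}$ and $\tilde m=\theta/3+|Q|^2/2-4q_1$. The equations are
\[
q_1''=\lambda^2\big(\tilde mq_1+\tfrac23(9q_1^2-\rho^2)\big),\qquad q_j''=\lambda^2\tilde mq_j\quad(j=2,3).
\]
Hence $\rho''\geq\lambda^2\tilde m\rho$. The function $w=3q_1-\rho$ vanishes at $\pm1$ and satisfies
\[
w''\leq\lambda^2\big(\tilde m+2(3q_1+\rho)\big)w .
\]
Since $q_3>0$, Lemma~\ref{l_hardy}(a) shows that $\int(\varphi')^2+\lambda^2\tilde m\varphi^2\geq0$ on $H^1_0$. Testing the inequality for $w$ with $w_-$, and using $3q_1+\rho>0$, gives $w\geq0$. This means that $\ell_3=-2q_1$. For $e=(e_y+e_z)/\sqrt2$ we get $2\,e\cdot Qe+\ell_3=2q_3>0$, and Theorem~\ref{t_lim}(iii) applies.
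\end{proof}

Near the bifurcation point found in \cite{lamy} for $\theta\approx-8$, the new solutions have $q_1\approx2/3$. Their component $q_3$ is, up to a factor, $C^1$-close to a first Dirichlet eigenfunction, so it has a strict sign. By Corollary~\ref{c_cell}, these solutions are the two global minimizers.

\section{Loss of uniqueness for $\theta>-5/4$}\label{s_high}

\begin{thm}\label{t_high}
\begin{itemize}
\item[(i)] Let $-5/4<\theta\leq8/9$. There are an angle $\alpha<\pi/4$, a polygon $\Omega\subset\mathbb R^2$, a datum satisfying \eqref{cap} on the union $\Gamma$ of two of its edges, and $\lambda>0$, such that $E_\lambda$ has at least two minimizers. For $\theta=8/9$, any $\alpha\in(\frac12\arccos\frac13,\frac\pi4)$ will do.
\item[(ii)] Let $8/9<\theta<1$ and let $n_b$ be constant. For any $\Omega$ and $\Gamma$, there is $\lambda>0$ such that $E_\lambda$ has at least two minimizers.
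\end{itemize}
\end{thm}

Multiplying the polygon by an interval gives three-dimensional examples, by the slicing argument of Corollary~\ref{c_cell}.

In each case we show that the minimizer has to jump as a parameter varies. Consider functionals $F_t$ that attain their minimum, indexed by $t$ in a compact interval, and a real function $\sigma$ on their domains, which we call the observable. We say that the family \textit{jumps} if:
\begin{itemize}
\item $\sigma$ does not vanish at any minimizer of any $F_t$;
\item $\sigma$ is positive at all minimizers for one endpoint of the interval, and negative at all minimizers for the other.
\end{itemize}
We say that families $F^j$, with observables $\sigma^j$, \textit{converge} to $F$ if the following holds. Whenever $t_j\to t$ and $P^j$ minimizes $F^j_{t_j}$, a subsequence of $\sigma^j(P^j)$ tends to the value of $\sigma$ at a minimizer of $F_t$.

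\begin{lem}\label{l_jump}
Suppose that $F$ jumps. If $F^j$ converges to $F$, then $F^j$ jumps for large $j$. If the constant sequence $F$ converges to $F$, then some $F_t$ has two minimizers.
\end{lem}

\begin{proof}
If the first claim failed along a subsequence, the same condition would fail for $F$ in the limit. For the second claim, consider the set of $t$ admitting a minimizer with $\sigma\geq0$, and the set of $t$ admitting a minimizer with $\sigma\leq0$. They are closed, nonempty and cover the interval, so they intersect. The two corresponding minimizers are distinct because $\sigma$ does not vanish at either.
\end{proof}

Next we realize a finite-dimensional energy by a chain of chambers joined by thin necks, in the manner of the dumbbell domains of \cite{hv}. Fix an orthonormal basis $(e,e',\nu)$ and set
\[
n_\pm=\cos\alpha\,e\pm\sin\alpha\,e',\qquad P_0=\tfrac12\big(U(n_+)+U(n_-)\big).
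\]
Given positive numbers $v_j,w_j$, $1\leq j\leq k$, let
\begin{equation}\label{chain}
F_{t,\alpha}(P_1,\dots,P_k)=\sum_{j=1}^kv_j\Big(f(P_j)+\frac{tw_j}2|P_j-P_{j-1}|^2\Big).
\end{equation}
By projection onto $\cB$, its minimizers lie in $\cB^k$.

\begin{lem}\label{l_chain}
Let one of the parameters $t>0$, $\alpha$ range over a compact interval, the other being fixed. Suppose that the family \eqref{chain} jumps, for an observable that is a continuous function of $P_k$. Then $E_\lambda$ has two minimizers for some polygon and some $\lambda$, with data $U(n_+)$ and $U(n_-)$ on two edges, for one of these values of $\alpha$.
\end{lem}

\begin{proof}
Let $\eta>0$ be small and $D_j=(2j,2j+1)\times(0,v_j)$. For $j\geq2$, join $D_{j-1}$ to $D_j$ by the neck $[2j-1,2j]\times(0,\eta v_jw_j)$. To the left side of $D_1$, attach two separate horizontal necks of length $1$ and width $\eta v_1w_1/2$. Impose $U(n_+)$ and $U(n_-)$ on their left ends, and take $\lambda^2=\eta/t$. For a map $Q$, let $P_j$ be its mean over $D_j$. We use the given function of $P_k$ as observable.

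A map that is constant on each $D_j$ and affine along the necks has energy
\[
F_{t,\alpha}(P_1,\dots,P_k)+C_{t,\alpha}+O(\eta),\qquad C_{t,\alpha}=\tfrac18tv_1w_1|U(n_+)-U(n_-)|^2 .
\]
So a minimizer $Q$, which takes values in $\cB$, satisfies $\|\nabla Q\|_{L^2}^2=O(\eta)$. The Poincar\'e and trace inequalities on the fixed rectangles give
\[
\|Q-P_j\|_{L^2(D_j)}+\|Q-P_j\|_{L^4(\partial D_j)}=O(\eta^{1/2}).
\]
Hence the mean of $Q$ over the mouth of a neck in $\partial D_j$ is $P_j+O(\eta^{1/4})$. Jensen's inequality in each neck then yields
\[
E_\lambda(Q)\geq F_{t,\alpha}(P_1,\dots,P_k)+C_{t,\alpha}-O(\eta^{1/4}),
\]
uniformly in the parameter. Thus the energies $E_\lambda$ converge to the family \eqref{chain} as $\eta\to0$, and they jump for a small fixed $\eta$. In that fixed polygon, minimizers are compact as $\lambda$ or $\alpha$ varies. Lemma~\ref{l_jump} concludes the proof.
\end{proof}

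\subsection{The proof of Theorem~\ref{t_high}}

\paragraph{The case $-5/4<\theta<8/9$.} Consider the oblate tensors $O(s)=\frac s6(I-3\nu\otimes\nu)$, $s\geq0$, for which $r=0$. By \eqref{Df},
\[
Df(O(s))=O(g(s)),\qquad g(s)=\frac s{12}(s^2+4s+4\theta).
\]
The largest zero of $g$ is $s_*=\max(0,2\sqrt{1-\theta}-2)$. Since $\theta>-5/4$, we have $s_*<1<s_+$. The tensor $P_*=O(s_*)$ is a critical point of $f$.

\textit{Step 1: one chamber anchored at $P_*$.} Let
\[
F_t(P)=f(P)+\frac t2|P-P_*|^2,\qquad t_c=-\inf_{H\neq0}\frac{2R(P_*,H)}{|H|^2}.
\]
For $t>t_c$ the only minimizer of $F_t$ is $P_*$, and for $t<t_c$ it is not a minimizer. We have $t_c>0$ because $P_*$ does not minimize $f$, and $t_c>-m(P_*)$ by Lemma~\ref{l_rem}(c). On the other hand, for $|X|=1$,
\[
D^2f(P_*)[X,X]=\frac\theta3+\frac{|P_*|^2}2+(P_*\cdot X)^2-\frac{2s_*}3\big(1-3|X\nu|^2\big)\geq m(P_*).
\]
Choose $t_0,t_1$ with $\max(0,-m(P_*))<t_0<t_c<t_1$. Then $P_*$ is a strict local minimizer of $F_{t_0}$. So there is $\rho_0>0$ such that $F_t(P)>F_t(P_*)$ whenever $0<|P-P_*|\leq\rho_0$ and $t\geq t_0$. Therefore $(F_t)_{t\in[t_0,t_1]}$ jumps for the observable $|P-P_*|-\rho_0$.

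\textit{Step 2: reaching $P_*$ from $O(s_+)$.} Fix $w>\Lambda/t_0$. For $t\in[t_0,t_1]$, set $s_0=s_+$ and choose inductively $s_j\in(s_*,s_{j-1})$ with
\[
s_j+\frac{g(s_j)}{tw}=s_{j-1}.
\]
The function $f+\frac{tw}2|\cdot-O(s_{j-1})|^2$ is strictly convex and critical at $O(s_j)$, so $O(s_j)$ is its unique minimizer. Since $g>0$ on $(s_*,s_+]$, the numbers $s_j=s_j(t)$ decrease to $s_*$, uniformly in $t$. By Lemma~\ref{l_jump}, we can fix $k$ so large that the family
\begin{equation}\label{last}
f(P)+\frac t2\big|P-O(s_{k-1}(t))\big|^2,\qquad t\in[t_0,t_1],
\end{equation}
jumps.

\textit{Step 3: the chain.} In \eqref{chain}, take $v_j=\varepsilon^j$, $w_j=w$ for $j<k$, $w_k=1$ and $\alpha=\pi/4-\varepsilon$. As $\varepsilon\to0$, $P_0$ tends to $O(s_+)$. Consider a limit of minimizers, with $t$ converging as well. Minimality in the single variable $P_j$, after division by $\varepsilon^j$, shows that in the limit $P_j$ minimizes $f+\frac{tw_j}2|\cdot-P_{j-1}|^2$. By induction, $P_j=O(s_j(t))$ for $j<k$, and $P_k$ minimizes \eqref{last}. So the chain converges to \eqref{last} and jumps for small $\varepsilon$. Lemma~\ref{l_chain} gives the result.

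\paragraph{The case $\theta=8/9$.} Take $k=1$ and $v_1=w_1=1$. Let $\alpha$ range over $[0,\alpha_1]$, where $0<\cos2\alpha_1<1/3$. As $t\to0$, minimizers of \eqref{chain} accumulate at those global minimizers of $f$ that are closest to $P_0$. For $\alpha=0$ this is $U(e)$. For $\alpha=\alpha_1$ it is $0$, because
\[
|U(n)-P_0|^2-|P_0|^2\geq s_+^2\big(\tfrac13-\cos2\alpha_1\big)>0\qquad\forall n\in\mathbb S^2 .
\]
So for a small fixed $t$ the family jumps, with observable $|P_1|-\frac12|U(e)|$, and Lemma~\ref{l_chain} applies.

\paragraph{The case $8/9<\theta<1$.} The constant map $U=U(n_b)$ is an equilibrium. By strict convexity it is the only minimizer for some small $\lambda_0$. It is not a minimizer for some large $\lambda_1$, since $f(0)<f(U)$.

Choose $p\in(2,3]$ with $H^1(\Omega)\subset L^p(\Omega)$. From $D^2f(U)\geq0$ and $D^2f\geq-\Lambda$ we get
\[
R(U,H)\geq-C\min(|H|^2,|H|^3)\geq-C|H|^p .
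\]
By \eqref{diff}, there is $\rho_0>0$ such that $E_\lambda(U+H)>E_\lambda(U)$ whenever $\lambda\leq\lambda_1$ and $0<\|\nabla H\|_{L^2}\leq\rho_0$. Thus $(E_\lambda)_{\lambda\in[\lambda_0,\lambda_1]}$ jumps for the observable $\|\nabla Q\|_{L^2}-\rho_0$, and Lemma~\ref{l_jump} applies.\qed

\medskip
The same construction shows that \eqref{cap} cannot be replaced by the condition that the boundary directors make pairwise angles less than $\pi/2$. For any $\theta<8/9$, Step 1 applies to the critical point $P_*=0$. Attach three equal necks to one chamber, carrying three directors close to an orthonormal basis and with positive scalar products. The mean $P_0$ of the three data is close to $0$. The proof of Lemma~\ref{l_chain} then gives two minimizers for some $\lambda$.

\appendix

\section{Invariant convex sets and supersolutions}\label{a_gen}

Let $\Omega$ and $\Gamma$ be as in Section~\ref{s_mod}, and let $F:\mathbb R^d\to\mathbb R^d$ be continuous. We consider bounded $H^1$ solutions of
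\begin{equation}\label{sys}
\int_\Omega\nabla Q\cdot\nabla H+F(Q)\cdot H=0\qquad\forall H\in H^1_\Gamma .
\end{equation}
For $V\in L^\infty(\Omega)$, we call $u\in H^1(\Omega)$ a \textit{supersolution of $-\Delta-V$} if
\[
\int_\Omega\nabla u\cdot\nabla\zeta\geq\int_\Omega Vu\zeta\qquad\text{for all bounded }\zeta\geq0\text{ in }H^1_\Gamma .
\]
The lemmas below are variants of classical arguments; see \cite{wein} for the first and \cite{insz_gl} for the third. We prove them in the form used above.

\begin{lem}\label{l_inv}
Let $K\subset\mathbb R^d$ be compact and convex, and assume that $F(P)\cdot W\geq0$ for every outer normal $W$ to $K$ at $P$. For any $K$-valued trace on $\Gamma$, \eqref{sys} has a $K$-valued solution with that trace.
\end{lem}

\begin{proof}
Let $\pi$ be the nearest point projection onto $K$. Since $F\circ\pi$ is bounded and continuous, Schauder's theorem in $L^2$ gives a solution $Q\in H^1$, with the prescribed trace, of \eqref{sys} with $F\circ\pi$ in place of $F$. Test with $H=Q-\pi(Q)\in H^1_\Gamma$. It is an outer normal at $\pi(Q)$, so $F(\pi(Q))\cdot H\geq0$. The projection satisfies $|\pi(P)-\pi(P')|^2\leq(\pi(P)-\pi(P'))\cdot(P-P')$, which gives $\nabla[\pi(Q)]\cdot\nabla H\geq0$ almost everywhere. Hence $\int|\nabla H|^2\leq0$, and $H=0$.
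\end{proof}

\begin{lem}\label{l_conc}
Let $Q$ be a bounded solution of \eqref{sys}, let $\Phi:\mathbb R^d\to\mathbb R$ be concave and let $V\in L^\infty(\Omega)$. Assume that, almost everywhere, $Z\cdot F(Q)\leq-V\Phi(Q)$ for all $Z\in\partial\Phi(Q)$. Then $\Phi(Q)$ is a supersolution of $-\Delta-V$.
\end{lem}

\begin{proof}
Let $\Phi_\varepsilon$ be a mollification of $\Phi$, and test \eqref{sys} with $\zeta D\Phi_\varepsilon(Q)$. Since $\Phi_\varepsilon$ is concave,
\[
\int_\Omega\nabla[\Phi_\varepsilon(Q)]\cdot\nabla\zeta\geq-\int_\Omega\zeta\,D\Phi_\varepsilon(Q)\cdot F(Q).
\]
As $\varepsilon\to0$, $\Phi_\varepsilon(Q)$ converges weakly to $\Phi(Q)$ in $H^1$. The vectors $D\Phi_\varepsilon(Q(x))$ are uniformly bounded, and their limit points lie in $\partial\Phi(Q(x))$. Fatou's lemma gives the claim.
\end{proof}

\begin{lem}\label{l_hardy}
Let $V\in L^\infty(\Omega)$ and $\mathcal Q[\varphi]=\int_\Omega|\nabla\varphi|^2-V\varphi^2$ for $\varphi\in H^1_\Gamma$.
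\begin{itemize}
\item[(a)] If $-\Delta-V$ has a bounded positive supersolution, then $\mathcal Q\geq0$.
\item[(b)] Assume $V\geq0$. Let $u$ be a supersolution with $0\leq u\leq M$ in $\Omega$ and $u\geq\kappa>0$ on $\Gamma$. Then $u\geq\kappa$ in $\Omega$, and $\mathcal Q[\varphi]\geq\frac\kappa M\int_\Omega|\nabla\varphi|^2$.
\item[(c)] If $\mathcal Q\geq0$, the set $\{\mathcal Q=0\}$ is either $\{0\}$ or a line spanned by a function that is positive in $\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
Let $u$ be a bounded supersolution, and let $w=u+\text{const}$ be bounded below by a positive number. For bounded $\varphi\in H^1_\Gamma$ we have $\nabla u\cdot\nabla(\varphi^2/w)\leq|\nabla\varphi|^2$, and therefore
\begin{equation}\label{picone}
\int_\Omega|\nabla\varphi|^2\geq\int_\Omega V\,\frac uw\,\varphi^2 .
\end{equation}
By density this holds on all of $H^1_\Gamma$. For (a), take $w=u+\varepsilon$ and let $\varepsilon\to0$.

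For (b), testing with $\zeta=(\kappa-u)_+$ gives $\int|\nabla\zeta|^2\leq0$, so $u\geq\kappa$. Now take $w=u-\kappa+\varepsilon$ with $0<\varepsilon<\kappa$. Then $u/w\geq M/(M-\kappa+\varepsilon)$, and \eqref{picone} gives $\int V\varphi^2\leq(1-\kappa/M)\int|\nabla\varphi|^2$ in the limit.

For (c), the zeros of a nonnegative quadratic form make up a vector space. If $\varphi\not\equiv0$ is one of them, so is $|\varphi|$. Then $|\varphi|$ solves $-\Delta|\varphi|=V|\varphi|$, so it is continuous and positive in $\Omega$. Thus $\varphi$ has a strict sign, and two such functions cannot be orthogonal in $L^2$.
\end{proof}

\section{The Taylor remainder of the bulk energy}\label{a_rem}

We prove Lemma~\ref{l_rem}. Expanding $f$ gives
\[
2R(Q,H)=\Big(\frac\theta3+\frac{|Q|^2}2\Big)|H|^2+\Big(Q\cdot H+\frac{|H|^2}2\Big)^2-4\tr(QH^2)-\frac43\tr H^3 .
\]
Write $H=hX$ with $|X|=1$ and $h\in\mathbb R\setminus\{0\}$, and put $\tau=\tr X^3$. Completing the square in $h$, we obtain
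\begin{equation}\label{square}
\frac{2R(Q,H)}{h^2}=m+\Big(Q\cdot X+\frac h2-\frac43\tau\Big)^2-\Big(Q\cdot Y+\frac{16}9\tau^2-\frac{2s}3\Big),
\end{equation}
where $Y=4X^2-\frac83\tau X-\frac43I\in\cS$.

The eigenvalues of $X$ are $\sqrt{2/3}\cos\phi_k$, with $\phi_k=\phi+2k\pi/3$, and $\tau=\cos3\phi/\sqrt6$. Those of $Y$ are $\frac49(2\cos2\phi_k-\cos4\phi_k)$. Modulo $2\pi$ and up to a common sign, the angles $2\phi_k-\pi$ are $\beta$ and $\beta\pm2\pi/3$ for some $\beta\in[0,\pi/3]$. Hence the eigenvalues of $Y$, in increasing order, are
\[
-\tfrac49(2\cos b+\cos2b),\qquad b=\beta,\quad\beta-\tfrac{2\pi}3,\quad\beta+\tfrac{2\pi}3 .
\]
With $c=\cos\beta\in[1/2,1]$, this gives
\begin{gather*}
s(Y)=4-\tfrac83(1-c)(2+c),\qquad r(Y)=\tfrac{8\sqrt3}9(1-c)\sin\beta,\\
\tau^2=\tfrac1{12}(1-\cos3\beta)=\tfrac1{12}(1-c)(1+2c)^2 .
\end{gather*}
The trace inequality for symmetric matrices reads
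\[
Q\cdot Y\leq\sum_i\ell_i(Q)\ell_i(Y)=\tfrac16s\,s(Y)+\tfrac12r\,r(Y).
\]
So the last bracket in \eqref{square} is at most
\begin{equation}\label{d}
d(c):=\frac49(1-c)\Big[\sqrt3\,r\sin\beta+\frac{(1+2c)^2}3-(2+c)s\Big].
\end{equation}
For each $c$, equality holds for a suitable $X$ commuting with $Q$. The square in \eqref{square} can be made arbitrarily small by the choice of $h$. Therefore
\begin{equation}\label{exact}
\inf_{H\neq0}\frac{2R(Q,H)}{|H|^2}=m-\max_{1/2\leq c\leq1}d(c).
\end{equation}

\textit{Proof of (c).} If $r=0$ and $s<1$, the bracket in \eqref{d} equals $3(1-s)>0$ at $c=1$. So $d(c)>0$ for $c$ slightly less than $1$.

\textit{Proof of (b).} Since $r\leq s$,
\[
d(c)\leq\tfrac49(1-c)\Big[\tfrac13(1+2c)^2-(2+c-\sqrt3\sin\beta)s\Big].
\]
The right-hand side is affine and nonincreasing in $s$. At $s=0$ it equals $\frac4{27}(1-\cos3\beta)\leq\frac8{27}$. At $s=4/3$ it equals $-\frac4{27}(1-c)(2\sin\beta-\sqrt3)^2\leq0$. Hence it is at most $\frac29(\frac43-s)_+$.

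\textit{Proof of (a).} Let $\bar s=(1+\frac35r^2)^{1/2}$. For $c<1$, put $x=1+2c\in[2,3)$. Then
\[
(2+c)^2-5(1-c^2)-\frac{x^4}9=\frac{3-x}{36}\Big[(2x+3)(2x^2+3x+9)-45(x+1)\Big]>0,
\]
because $2x^2+3x+9\geq23$. By the Cauchy--Schwarz inequality,
\[
\sqrt3\,r\sin\beta+\frac{x^2}3\leq\bar s\Big(5(1-c^2)+\frac{x^4}9\Big)^{1/2}<(2+c)\bar s .
\]
Since $(1-c)(2+c)\leq5/4$, we get $d(c)<\frac59(\bar s-s)_+$. Moreover $\psi^2=\frac56\bar s^2+\frac16s^2$, so $\psi\geq\frac56\bar s+\frac16s$, that is, $\bar s-s\leq\frac65(\psi-s)$. Altogether,
\[
d(c)<\tfrac23(\psi-s)_+\quad\text{for }c<1,\qquad d(1)=0 .
\]
With \eqref{exact}, this proves the inequality in (a).

Suppose that equality holds, and take $h=|H|>0$. Then $c=1$, and both the square and the last bracket in \eqref{square} vanish. From $c=1$ we get $\tau=0$, so $X$ has eigenvalues $\pm1/\sqrt2$ and $0$. Hence $X=(n_1\otimes n_2+n_2\otimes n_1)/\sqrt2$ for an orthonormal pair, and $X^2=\frac12(I-\nu\otimes\nu)$ with $\nu=n_1\times n_2$. The vanishing of the square gives $h=-2\,Q\cdot X$. The vanishing of the bracket gives $\nu\cdot Q\nu=-s/3=\ell_3$, so $\nu$ is an eigenvector for $\ell_3$.\qed

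\end{document}
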